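# Optimal Coding of Arbitrary Compact Metric Spaces: A Quantitative *Main Theorem* with Constant Slack

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantitative *Main Theorem* of Lim and Ziegler relates the modulus of continuity of a function between compact metric spaces to that of a realizer on Cantor space. It loses a linear or polynomial change of precision, and it presupposes representations that need not exist.

We prove such a theorem for all infinite compact metric spaces, losing only an additive constant in precision. Lim and Ziegler's estimates then acquire a factor $2+\varepsilon$ in front of the entropy, and $2$ is optimal.

The result follows from a coding theorem for each individual space. Prescribe how many bits of a name must be written from approximations of given precision. A packing argument then bounds from below how many bits must be read to recover the point. We attain this bound up to a factor $1+\varepsilon$ and shifts of order $\log(1/\varepsilon)$. The factor cannot be removed, and the order of the shifts is optimal.

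We also address Lim and Ziegler's question of which spaces have linearly or polynomially admissible representations. We give a packing criterion that is always necessary, and always sufficient up to a factor $1+\varepsilon$ in the modulus. It is exact for connected spaces of at most exponential entropy.

## 1 Introduction

An algorithm on continuous data sees a point only through an infinite bit string naming it. Two quantities govern the cost of such an encoding. One is the number of bits to *read* in order to locate the point up to error $2^{-n}$. The other is the number of bits that can safely be *written* when the point is known only up to that error.

**Example 1.**

a) For the binary expansion of $[0;1]$, reading $n$ bits suffices. But no approximation to $1/2$ allows even the first bit to be written.

b) For the signed-digit expansion, with two bits per digit, reading $2n$ bits suffices and $2n-\mathcal O(1)$ bits can be written.

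c) Suppose that ever larger finite clusters accumulate at a point $*$. An encoder that has so far seen only approximations to $*$ has nothing to report. Every bit it is forced to write is wasted, and the next approximation may still reveal a point that takes many bits to specify.

Roughly speaking, Lim and Ziegler [LZ20] call an encoding linearly or polynomially *standard* if both quantities agree with the entropy of the space, up to a linear or polynomial change of $n$. For such encodings they prove a quantitative version of the Kreitz–Weihrauch *Main Theorem* [KW85, Wei00]. The effect in Example 1c) can rule out every such encoding. We therefore keep the two quantities apart.

**Question 2.** Which pairs of reading and writing rates can an encoding of a given compact metric space achieve? Which *Main Theorem* holds without any assumption on the space?

### 1.1 Previous/Related Work and Overview

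Kawamura, Steinberg and Ziegler [KSZ16] encode a compact space of entropy $\eta$ with modulus roughly $n\cdot\eta(n)$. Lim and Ziegler prove the theorem recalled as Fact 4 below. They construct standard representations under a hypothesis on relative entropies [LZ20, §2.3], and ask which spaces have them [LZ20, §4].

The earlier preprint [KLSZ18, §1.2] states a *Main Theorem* for all infinite compact spaces, with constant factors in both arguments and values, and asks about improving these factors. It rests on the assertion that every compact space has a representation that has modulus $\mathcal O(\eta(n+\mathcal O(1)))$ and is maximal under linear reductions. Example 17a) shows that this assertion fails as stated. Theorem 7 supplies the estimates by a different route, with no factor in the arguments and the optimal one in the values.

Our construction borrows three tools.

- Growing a ball around a heaviest center, so that the losses telescope over all scales, comes from metric Ramsey theory and one-to-many embeddings into ultrametrics. See Bartal [Bar21] and Filtser and Le [FL21], following Bartal and Mendel [BM04]. Lemma 13 is a variant of their decompositions. Mendel [Men26] distributes mass down such a hierarchy in a similar way to obtain ultrametric skeletons.
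- Nested intervals come from arithmetic coding. For memoryless sources, Shayevitz, Meron, Feder and Zamir [SMFZ10] show that redundancy can decay exponentially with delay.
- Expansions in a base below $2$ tolerate imprecise comparisons, as exploited in [DDGV06].

The additional ingredient here is to restart the hierarchy, with a measure adapted to the current cell, whenever the encoder falls behind its prescribed rate.

Section 2 contains the *Main Theorem* (Theorem 7), the underlying coding theorem (Theorem 8), and their sharpness (Theorem 11). Section 3 treats the existence question of [LZ20].

### 1.2 Recap of Metric Spaces

Let $\mathbb N=\{0,1,\dots\}$. Logarithms are binary, and $\overline B(x,r)$ denotes a closed ball. A *space* means an infinite compact metric space of diameter at most $1$. The normalization of the diameter only shifts precisions by a constant.

A *modulus* of $f:(X,d)\to(Y,e)$ is a non-decreasing $\mu:\mathbb N\to\mathbb N$ such that $d(x,x')\le2^{-\mu(n)}$ implies $e(f(x),f(x'))\le2^{-n}$. The *entropy* $\eta(n)$ of $X$ is the least $k\in\mathbb N$ such that $2^k$ closed balls of radius $2^{-n}$ cover $X$.

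The *local capacity* $\kappa(m,n)$ is the least $k\in\mathbb N$ such that every subset of $X$ with pairwise distances in $(2^{-n};2^{-m}]$ has at most $2^k$ elements. It is non-increasing in $m$, non-decreasing in $n$, and zero for $n\le m$. The usual comparison of packings and coverings gives
$$\eta(n)\le\kappa(0,n)\le\eta(n+1).\tag{1}$$

### 1.3 Recap of Representations

Cantor space $\mathcal C=\{0,1\}^{\mathbb N}$ carries the metric $2^{-\min\{k:u_k\ne u'_k\}}$. A *representation* of $X$ is a partial surjection $\xi:\subseteq\mathcal C\to X$, and $u$ is a *name* of $\xi(u)$. A *reduction* of $\xi':\subseteq\mathcal C\to X$ to $\xi$ is a map $G:\operatorname{dom}\xi'\to\operatorname{dom}\xi$ with $\xi'=\xi\circ G$. Given a representation $\upsilon$ of $Y$, a *realizer* of $f:X\to Y$ is a reduction of $f\circ\xi$ to $\upsilon$.

To treat the linear and the polynomial theory together, let $\mathcal L$ consist of the non-constant polynomials with coefficients in $\mathbb N$, either those of degree one or all of them.

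**Definition 3** [LZ20, §2]. Let the representation $\xi$ of $X$ have minimal modulus $\mu$. Consider the following conditions.

i) $\mu\le\eta\circ\ell$ for some $\ell\in\mathcal L$.

ii) Every uniformly continuous representation $\xi'$ of $X$, of minimal modulus $\mu'$, has a reduction to $\xi$ with a modulus $\nu$ such that $\nu\circ\mu\le\mu'\circ\ell$ for some $\ell\in\mathcal L$.

iii) Condition (ii) also holds for non-surjective $\xi'$. Moreover, for some $\ell\in\mathcal L$, points at distance at most $2^{-\ell(n)}$ have names sharing their first $\eta(n)$ bits.

Call $\xi$ *$\mathcal L$-admissible* if (i) and (ii) hold, and *$\mathcal L$-standard* if all three hold.

**Fact 4** [LZ20, §2.1]. Let $X,Y$ have entropies $\eta,\theta$ and carry $\mathcal L$-standard representations. Let $f:X\to Y$.

a) If $f$ has modulus $\lambda$, it has a realizer whose modulus $\Lambda$ satisfies $\Lambda\circ\theta\le\eta\circ\ell\circ\lambda\circ\ell$ for some $\ell\in\mathcal L$.

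b) If $f$ has a realizer of modulus $\eta\circ\lambda$, then $f$ has modulus $\ell\circ\lambda\circ\theta\circ\ell$ for some $\ell\in\mathcal L$.

c) Every $\mathcal L$-admissible representation of such an $X$ is $\mathcal L$-standard.

## 2 Representations with Prescribed Writing Rate

The modulus measures reading. The following notion measures writing.

**Definition 5.** Let $\alpha,\ell:\mathbb N\to\mathbb N$ be non-decreasing, with $\alpha$ unbounded and $\ell(n)\ge n$. A representation $\xi$ of $X$ has *comodulus $\alpha$ with delay $\ell$* if every $\xi':\subseteq\mathcal C\to X$ with a modulus $\mu'$ has a reduction $G$ to $\xi$ such that, for all $n$,
$$\text{the first }\mu'(\ell(n))\text{ bits of }u\text{ determine the first }\alpha(n)\text{ bits of }G(u).$$
For a number $c$, *delay $c$* means $\ell(n)=n+c$.

We shall often use an immediate consequence. If $\alpha$ is a comodulus with delay $\ell$ and a modulus $\mu$ satisfies $\mu\le\alpha\circ\ell'$, then $\mu$ is a comodulus with delay $\ell\circ\ell'$.

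**Lemma 6.** Let $\xi$ represent $X$ with modulus $\mu$ and comodulus $\alpha$ with delay $\ell$. Let $\upsilon$ represent $Y$ with modulus $\nu$ and comodulus $\beta$ with delay $\ell'$.

a) The points of any finite $S\subseteq X$ of diameter at most $2^{-\ell(m)}$ have names that all share their first $\alpha(m)$ bits.

b) We have $\mu(n)\ge\kappa(0,n)$, and
$$\mu(n)\ge\alpha(m)+\kappa(\ell(m),n)\qquad\text{whenever }\kappa(\ell(m),n)>0.\tag{2}$$

c) If $f:X\to Y$ has modulus $\lambda$, it has a realizer whose modulus $\Lambda$ satisfies $\Lambda\circ\beta\le\mu\circ\lambda\circ\ell'$.

d) If $f$ has a realizer whose modulus $\Lambda$ satisfies $\Lambda\circ\nu\le\alpha\circ\lambda$, with $\lambda$ non-decreasing, then $f$ has modulus $\ell\circ\lambda$.

*Proof.* a) Reduce a map $\xi'$ with finite domain and range $S$. Its minimal modulus vanishes at $\ell(m)$.

b) Names of points at distance $>2^{-n}$ differ within their first $\mu(n)$ bits. This gives the first bound. For (2), apply (a) to a largest set with distances in $(2^{-n};2^{-\ell(m)}]$, and count the extensions of the common prefix.

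c) The map $f\circ\xi$ has modulus $\mu\circ\lambda$. Its reduction to $\upsilon$ has modulus $\Lambda(k)=\mu\circ\lambda\circ\ell'(\min\{n:\beta(n)\ge k\})$.

d) By (a), points at distance at most $2^{-\ell(\lambda(n))}$ have names sharing $\alpha(\lambda(n))$ bits. The realizer maps these to names sharing $\nu(n)$ bits. ∎

### 2.1 Quantitative *Main Theorem* for All Spaces

Below, $K$ denotes a sufficiently large absolute integer constant.

**Theorem 7.** Fix $a>0$ and $0<\varepsilon\le1$, and let $c=7+\lceil\log(1/\varepsilon)\rceil$. For an entropy function $\eta$ write
$$\eta^-(n)=\lfloor a\,\eta(n)\rfloor,\qquad \eta^+(n)=\lfloor(1+a+\varepsilon)\,\eta(n+c+1)\rfloor+Kc .$$
Every space of entropy $\eta$ has a representation with compact domain, modulus $\eta^+$, and comodulus $\eta^-$ with delay $c$. Equip spaces $X,Y$ of entropies $\eta,\theta$ with such representations. Then the following hold for every $f:X\to Y$ and every non-decreasing $\lambda$.

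a) If $f$ has modulus $\lambda$, it has a realizer whose modulus $\Lambda$ satisfies
$$\Lambda(\theta^-(n))\le\eta^+(\lambda(n+c))\qquad\text{for all }n.$$

b) If $f$ has a realizer whose modulus $\Lambda$ satisfies $\Lambda\circ\theta^+\le\eta^-\circ\lambda$, then $f$ has modulus $\lambda+c$.

For comparison with Fact 4, take $a=1$. A function of modulus $\lambda$ then has a realizer with
$$\Lambda(\theta(n))\le(2+\varepsilon)\,\eta\big(\lambda(n+c)+c+1\big)+Kc,$$
and a realizer of modulus $\eta\circ\lambda$ yields the modulus $\lambda\circ\theta^++c$ for $f$. The constants depend neither on the spaces nor on $f$.

### 2.2 Constructing Optimal Representations

Theorem 7 follows from the fact that the necessary condition (2) is almost sufficient, for every space and every writing rate. An empty maximum is $0$.

**Theorem 8.** Let $X$ be a space, and let $\alpha:\mathbb N\to\mathbb N$ be non-decreasing and unbounded.

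a) Let $0<\varepsilon\le1$ and $c=7+\lceil\log(1/\varepsilon)\rceil$. Then $X$ has a representation with compact domain, comodulus $\alpha$ with delay $c$, and modulus
$$\mu(n)\le\max_{m:\ \kappa(m,n)>0}\big\{\alpha(m)+(1+\varepsilon)\,\kappa(m,n+c)\big\}+Kc .$$

b) Let $\ell(n)=n+4+\big\lceil\log\big((n+1)^2(1+\eta(n+3))\big)\big\rceil$. Then $X$ has a representation with compact domain, comodulus $\alpha$ with delay $\ell$, and modulus
$$\mu(n)\le W(n)+K\log(2+W(n)),\qquad W(n)=\max_{m:\ \kappa(m,n)>0}\{\alpha(m)+\kappa(m,\ell(n))\}.$$

The proof is deferred to Subsection 2.4.

*Proof of Theorem 7.* Apply Theorem 8a) with $\alpha=\eta^-$. Only $m<n$ occur in the maximum, and $\kappa(m,n+c)\le\eta(n+c+1)$ by (1). Hence $\eta^+$ is a modulus. Now apply Lemma 6c+d). ∎

Say that a representation has *rate* $s>0$ if it has modulus $sn+\mathcal O(1)$ and comodulus $\lfloor sn\rfloor$ with constant delay. The *Assouad dimension* $\dim_AX$ is the infimum of all $s$ such that $\kappa(m,n)\le s(n-m)+\mathcal O(1)$ for $m\le n$; see [Fra20].

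**Corollary 9.**

a) The infimum of the rates of representations of $X$ equals $\dim_AX$.

b) Suppose $X$ and $Y$ carry representations of rates $s$ and $s'$. Then $f:X\to Y$ is Hölder with exponent $h$ iff it has a realizer that is Hölder with exponent $hs'/s$. In particular, for $s=s'$, a function is Lipschitz iff it has a Lipschitz realizer.

*Proof.* a) Lemma 6b) shows that every rate is at least $\dim_AX$. For $s>\dim_AX$, apply Theorem 8a) with $\alpha(n)=\lfloor sn\rfloor$ and $\varepsilon$ so small that $s/(1+\varepsilon)>\dim_AX$.

b) A map into a bounded space is Hölder with exponent $h$ iff it has modulus $n/h+\mathcal O(1)$. Apply Lemma 6c+d). ∎

### 2.3 Sharpness

We first make Example 1c) precise.

**Example 10.** Let $\eta:\mathbb N\to\mathbb N$ be non-decreasing and unbounded, with $\eta(0)=0$. For each $n\ge1$ take a set $T_n$ of $2^{\eta(n)}-2^{\eta(n-1)}$ points of *level* $n$, and add one point $*$ of level $\infty$. Give distinct points of levels $n\le n'$ the distance $2^{1-n}$. We call this compact ultrametric space the *comb* $X_\eta$.

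Its balls of radius $2^{-n}$ are the $2^{\eta(n)}-1$ singletons of level at most $n$ and the set of all other points. So its entropy is exactly $\eta$. Call $n$ a *jump* if $\eta(n)>\eta(n-1)$. The set $T_n\cup\{*\}$ shows that
$$\kappa(n-1,n)=\eta(n)\qquad\text{at every jump }n.\tag{3}$$

**Theorem 11.**

a) Let $X=\mathcal C$ and let $Y$ be the comb of entropy $n\mapsto n$, both with arbitrary uniformly continuous representations. Suppose Theorem 7a+b) hold for all $f:X\to Y$, with some $c$ and with $\eta^+,\theta^+$ replaced by $n\mapsto\lfloor bn\rfloor+C$. Then $b\ge1+a$.

b) Consider a representation of $[0;1]^D$ with the maximum metric. If its modulus $\mu$ is also a comodulus with constant delay $j$, then
$$\mu(n)\ge(1+2^{-j-2})Dn-(j+1)D .$$

c) Suppose Theorem 8a) holds for all $X$ and $\alpha$ with some $\varepsilon>0$, some $c$, and some constant in place of $Kc$. Then $c\ge\frac12\log(1/\varepsilon)-\frac32$. For $\varepsilon=0$ it fails on $[0;1]$, whatever the constants.

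d) In Theorem 8b), the logarithmic term cannot be replaced by $o(\log W(n))$.

### 2.4 Deferred Proofs from Section 2

All measures below are carried by countably many points, so every set is measurable. Put
$$H(k)=k+2\log(k+1)+1 .$$

**Lemma 12.** Every non-empty $Z\subseteq X$ of diameter at most $2^{-m}$ carries a measure $p$ of total mass at most $1$ such that
$$p(\overline B(x,2^{-n}))\ge2^{-H(\kappa(m,n))}\qquad(x\in Z,\ n\in\mathbb N).$$

*Proof.* Choose $Z_0\subseteq Z_1\subseteq\dots\subseteq Z$, with $Z_n$ maximal subject to pairwise distances $>2^{-n}$. Enumerate the union as $z_1,z_2,\dots$ so that each $Z_n$ is an initial segment. Give $z_i$ the mass $1/(2i\log^2(2i))$. The total is at most $\frac12\sum_{j\ge0}(j+1)^{-2}<1$. By maximality, each ball in question contains some $z_i$ with $i\le|Z_n|\le2^{\kappa(m,n)}$. ∎

For a finite measure $p$ and non-empty $R\subseteq X$, let
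$$M_r(R)=\max\{p(R\cap\overline B(x,r)):x\in\overline R\}.$$
The maximum exists because the expression is upper semicontinuous in $x$. It is monotone in both $r$ and $R$.

**Lemma 13.** Let $p(A)>0$, let $r>0$, and let $t\ge1$ be an integer. Suppose that subsets of $X$ with pairwise distances $>r$ have at most $P$ elements. Then there are finitely many pairs $Q_i\subseteq A_i\subseteq A$, with the $Q_i$ pairwise disjoint and of positive measure, such that:

a) $\operatorname{diam}A_i\le4r$;

b) every $S\subseteq A$ with $p(S)>0$ and $\operatorname{diam}S\le r/t$ lies in some $A_i$;

c) $\big(p(A_i)/p(Q_i)\big)^t\le\min\{P,\ M_{2r}(A)/M_r(A_i)\}$.

*Proof.* Start with $R=A$. While $p(R)>0$, choose $x\in\overline R$ attaining $M_r(R)$, and let
$$R_j=R\cap\overline B(x,r+jr/t),\qquad 0\le j\le t .$$
Choose $j<t$ with $(p(R_{j+1})/p(R_j))^t\le p(R_t)/p(R_0)$. Record $Q_i=R_j$ and $A_i=R_{j+1}$, and remove $Q_i$ from $R$. All later centers have distance at least $r$ from $x$, so the process stops.

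Claim (a) is clear. For (b), the final remainder has measure zero, so there is a first $Q_i$ meeting $S$. At that stage $S\subseteq R$, hence $S\subseteq A_i$.

For (c), we have $p(R_t)\le M_{2r}(A)$ and $p(R_0)=M_r(R)\ge M_r(A_i)$. Moreover, $P$ balls of radius $r$ centered in $R$ cover $R$, so $p(R_t)\le P\cdot p(R_0)$. ∎

*Proof of Theorem 8.* Both parts use one construction, with the following parameters.

- In case (a), let $\ell(n)=n+c$, $\gamma=2^{4-c}\le\varepsilon/8$, $L_k=2^{-k/(1+\gamma)}$ and $\tau_n=\frac\gamma2L_{\alpha(n)}$.
- In case (b), let $\ell$ be as stated, $L_k=(k+1)2^{-k}$ and $\tau_n=2^{-\alpha(n)}$.

In both cases $L_0=1\ge\tau_0$, the two sequences decrease weakly to $0$, and
$$2L_k-L_{k-1}\ge\tau_n\qquad(1\le k\le\alpha(n)).\tag{4}$$
Indeed, the left side equals $2L_k(1-2^{-\gamma/(1+\gamma)})\ge\frac\gamma2L_k$ in case (a), and $2^{1-k}$ in case (b). Put
$$\delta_n=2^{-\ell(n)},\qquad r_n=2^{-n-2},\qquad t_n=2^{\ell(n)-n-4},$$
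so that $r_n/t_n=4\delta_n$. Finally let $\varphi(q)=q/\log(2/q)$ for $0<q\le1$.

**Step 1: A tree of cells and intervals.** Each node $v$ at level $n$ will carry:

- a *cell* $A_v\subseteq X$ of diameter at most $2^{-n}$;
- a *share* $q_v\in(0;1]$;
- a closed interval $I_v\subseteq[0;1]$;
- an *anchor*, which is $v$ itself or an ancestor of $v$.

Let the anchor have level $m$ and cell $Z$. It is equipped with a measure $p$ from Lemma 12. We maintain
$$|I_v|=\tau_m\varphi(q_v)\le\tau_n,\qquad A_v^\circ:=\{x\in Z:\ Z\cap\overline B(x,\delta_n)\subseteq A_v\}\ne\emptyset .$$
In particular $p(A_v)>0$. The root is its own anchor, with cell $X$, share $1$ and interval $[0;\tau_0]$.

Now let $v$ have level $n-1$, with anchor data $m,Z,p$. If $\operatorname{diam}A_v\le2^{-n}$, take the single pair $Q_1=A_1=A_v$. Otherwise apply Lemma 13 to $A_v$ with $r_n$, $t_n$ and $P=2^{\kappa(0,n+2)}$. Discard every $A_i$ that contains no set $Z\cap\overline B(x,\delta_n)$ with $x\in Z$. The remaining $A_i$ are the cells of the children of $v$. Their *provisional shares* are
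$$q'_i=q_v\cdot p(Q_i)/p(A_v),$$
and these sum to at most $q_v$.

Order the children so that one of largest provisional share comes first. From left to right inside $I_v$, reserve consecutive slots of lengths $\tau_mq_i'/\log(2/q_v)$. At the right end of the $i$-th slot place a closed interval of length $\tau_m\varphi(q'_i)$. There are two cases.

- If this length is at most $\tau_n$, the child keeps the interval, the share $q_i'$ and the anchor of $v$.
- Otherwise the child becomes its own anchor. It receives the share $1$ and a subinterval of length $\tau_n$.

The tree has the following property:
$$\emptyset\ne S\subseteq A_v^\circ,\ \ \operatorname{diam}S\le\delta_n\quad\Longrightarrow\quad S\subseteq A_{v'}^\circ\ \text{ for some child }v'\text{ of }v.\tag{5}$$
To see this, let $S^+=\bigcup_{x\in S}Z\cap\overline B(x,\delta_n)$. This set lies in $A_v$, has positive measure, and has diameter at most $3\delta_n$. So it lies in some $A_i$, which is then not discarded. If that child keeps the anchor, (5) holds by definition. If it becomes an anchor, then $A_{v'}^\circ=A_i\supseteq S$.

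**Step 2: Shares are not too small.** Define
$$E(m,n)=\begin{cases}(1+\gamma)\,H(\kappa(m,\ell(n)))&\text{in case (a)},\\ H(\kappa(m,\ell(n)))+1&\text{in case (b)}.\end{cases}$$
Consider a node at level $n$ whose parent has its anchor at level $m$, with measure $p$. We claim that its provisional share $q'$ is at least $2^{-E(m,n)}$.

Let $A^{(m)}\supseteq\dots\supseteq A^{(n)}$ be the cells on the path from that anchor to the node. Let $Q^{(k)}\subseteq A^{(k)}$ be the associated sets for $k>m$, and put $M^{(k)}=M_{r_k}(A^{(k)})$. No anchor lies strictly between the two ends of the path. Hence $q'=\prod_{k=m+1}^np(Q^{(k)})/p(A^{(k-1)})$, and so
$$\log\frac1{q'}\le\log\frac1{p(A^{(n)})}+\sum_{k=m+1}^n\log\frac{p(A^{(k)})}{p(Q^{(k)})}.\tag{6}$$
The last cell was not discarded, so Lemma 12 gives
$$p(A^{(n)})\ge M^{(n)}\ge2^{-H(\kappa(m,\ell(n)))}.$$
Since $2r_k=r_{k-1}$, Lemma 13c) bounds the $k$-th summand of (6) by
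$$\frac1{t_k}\min\Big\{\kappa(0,k+2),\ \log\frac{M^{(k-1)}}{M^{(k)}}\Big\}.$$
This bound also holds where the single pair was taken, because the summand is then zero.

In case (a) we have $1/t_k=\gamma$. The second bound telescopes, so the sum is at most $\gamma\log(1/M^{(n)})$. In case (b), the first bound and (1) make the sum at most $\sum_{k\ge1}(k+1)^{-2}<1$. This proves the claim.

**Step 3: Intervals are well separated.** Let $v$ have its anchor at level $m$. Every child other than the first has $q'\le q_v/2$. The unused left part of its slot therefore has length
$$\tau_mq'\Big(\frac1{\log(2/q_v)}-\frac1{\log(2/q')}\Big)>\frac{\tau_mq'}{\log^2(2/q')} .$$
The right side increases with $q'$.

Take two distinct nodes at level $n$, and let $v$ be their last common ancestor. Since $v$ has several children, $2^{-n}<\operatorname{diam}A_v\le2^{-m}$, so $\kappa(m,n)>0$. By Step 2, and since $E(m,\cdot)$ is non-decreasing, the intervals of the two nodes have distance greater than
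$$g_n=\min_{m:\ \kappa(m,n)>0}\ \frac{\tau_m\,2^{-E(m,n)}}{(E(m,n)+1)^2}.$$
If no such $m$ exists, there is only one node at level $n$, and we put $g_n=1$.

**Step 4: The representation.** Assign to each binary word $w$ a closed interval $J_w$ of length $L_{|w|}$. The empty word gets $[0;1]$, and $J_{w0},J_{w1}$ are the leftmost and rightmost subintervals of $J_w$ of the required length. These two overlap in length $2L_{|w|+1}-L_{|w|}$. Every subinterval of $J_w$ of at most that length lies in one of them.

For $u\in\mathcal C$, let $\sigma(u)$ be the point common to all $J_w$ with $w$ a prefix of $u$. The map $\sigma$ is continuous, so
$$\operatorname{dom}\xi:=\sigma^{-1}\Big[\bigcap_n\ \bigcup_{v\text{ at level }n}I_v\Big]$$
is compact. For $u$ in this set, Step 3 shows that $\sigma(u)$ lies in the intervals of a unique infinite branch $(v_n)$. Define $\xi(u)$ as the unique point of $\bigcap_n\overline{A_{v_n}}$.

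Let $\mu(n)$ be the least $k$ with $L_k\le g_n$. Names sharing $\mu(n)$ bits have the same node at level $n$. Thus $\mu$ is a modulus of $\xi$.

**Step 5: The comodulus.** Let $\xi'$ have modulus $\mu'$, and let $u\in\operatorname{dom}\xi'$. Let $S_n$ be the set of values of $\xi'$ on the strings that share their first $\mu'(\ell(n))$ bits with $u$. These sets decrease, contain $\xi'(u)$, and satisfy $\operatorname{diam}S_n\le\delta_n$.

Let $v_0$ be the root. By (5), we may take $v_n$ to be the first child of $v_{n-1}$ with $S_n\subseteq A_{v_n}^\circ$. Since $|I_{v_n}|\le\tau_n$, inequality (4) lets us choose words $w_0,w_1,\dots$, each extending the previous one, with
$$|w_n|=\alpha(n),\qquad I_{v_n}\subseteq J_{w_n}.$$
We choose them bit by bit, preferring $0$. Then $w_n$ depends only on the first $\mu'(\ell(n))$ bits of $u$.

Let $G(u)$ be the limit of the $w_n$. Then $\sigma(G(u))$ is the common point of the $I_{v_n}$, and $\xi'(u)\in A_{v_n}$ for all $n$. Hence $\xi(G(u))=\xi'(u)$. So $\alpha$ is a comodulus with delay $\ell$. Taking $\xi'$ constant shows that $\xi$ is surjective.

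**Step 6: The size of the modulus.** Fix $m$ with $\kappa(m,n)>0$, and write $E=E(m,n)$.

In case (a), the inequality $L_k\le\tau_m2^{-E}/(E+1)^2$ means
$$k\ge\alpha(m)+(1+\gamma)\big(E+2\log(E+1)+\log(2/\gamma)\big).$$
We have $2\log(x+1)\le\gamma x+\mathcal O(c)$ for all $x\ge0$, with an absolute constant. Applying this twice bounds the right side by $\alpha(m)+(1+\gamma)^4\kappa(m,n+c)+\mathcal O(c)$. Finally, $(1+\gamma)^4\le\exp(\varepsilon/2)\le1+\varepsilon$.

In case (b), the same inequality means
$$k-\log(k+1)\ge\alpha(m)+E+2\log(E+1).$$
The right side is at most $W(n)+\mathcal O(\log(2+W(n)))$. Hence so is $\mu(n)$. ∎

*Proof of Theorem 11.* a) We first show that $\theta^+$ is a modulus of the representation $\upsilon$ of $Y$. Let $v,v'$ be names sharing $\theta^+(n)$ bits. Define $f(x)$ to be $\upsilon(v)$ or $\upsilon(v')$ according to the bit $x_c$ of $x\in\mathcal C$. The realizer with values $v,v'$ has a bounded modulus $\Lambda$ with $\Lambda(\theta^+(n))=0$. So Theorem 7b) applies with some $\lambda$ satisfying $\lambda(n)=0$. Since $f$ takes both values on a pair of points at distance $2^{-c}$, these values have distance at most $2^{-n}$.

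Now let $n$ be large, and let $f$ be locally constant with range $T_n\cup\{*\}$. It has a modulus $\lambda$ with $\lambda(n-1)=0$. By Theorem 7a), it has a realizer whose first $\lfloor a(n-1-c)\rfloor$ output bits depend on only $C$ input bits. Thus the $2^{n-1}+1$ points of the range have names with at most $2^C$ different prefixes of this length. Their prefixes of length $\theta^+(n)$ are all different. Therefore
$$\lfloor bn\rfloor+C\ge\lfloor a(n-1-c)\rfloor+n-1-C .$$
Let $n\to\infty$.

b) For $z\in\mathbb Z^D$, call $2^{-k-1}(z+[0;2]^D)$ the cube of level $k$ and index $z$. Represent $[0;1]^D$ by nested sequences of such cubes: start from index $0$, and pass from $z$ to any index in $2z+\{0,1,2\}^D$. With $2D$ bits per step, this representation has modulus $2Dk$. Reduce it to the given one, so that $n+j$ steps determine $\mu(n)$ output bits.

For a word $w$ of length $\mu(n)$, let $C_w$ be the set of indices reached by sequences of $n+j$ steps that produce $w$. The union of the corresponding cubes has diameter at most $2^{-n}$. Hence each coordinate takes at most $R=2^{j+1}$ values on $C_w$.

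A non-empty set $S\subseteq\mathbb Z$ with $|S|\le R$ satisfies
$$|2S+\{0,1,2\}|\ge2|S|+1\ge(2+1/R)|S| ,$$
where $2S=\{2s:s\in S\}$. Applying this along lines, one coordinate at a time, gives $|2C_w+\{0,1,2\}^D|\ge(2+1/R)^D|C_w|$. Every index on the left belongs to $C_{w'}$ for some extension $w'$ of $w$ at stage $n+1$. By induction,
$$(2+1/R)^{Dn}\le\sum_{|w|=\mu(n)}|C_w|\le R^D2^{\mu(n)} .$$
Take logarithms and use $\log(1+x)\ge x$ on $[0;1]$.

c) Let $C$ be the constant replacing $Kc$, and take $X=[0;1]^D$ with $D\ge C$. Then $\kappa(m,n)\le D(n-m)$ for $m\le n$. For $\alpha(n)=\lfloor(1+\varepsilon)Dn\rfloor$ we obtain $\mu(n)\le(1+\varepsilon)D(n+c)+C$, and hence $\mu(n)\le\alpha(n+c+1)$. So $\mu$ is a comodulus with delay $2c+1$, and (b) yields $\varepsilon\ge2^{-2c-3}$.

For $\varepsilon=0$, $D=1$ and $\alpha(n)=n$, we would obtain a modulus $n+\mathcal O(1)$ that is a comodulus with constant delay. This contradicts (b).

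d) Take the comb with $\eta(n)=\lfloor\log\log(n+2)\rfloor$, and let $\alpha=\lfloor\log\log(\eta+2)\rfloor$. The jumps are $n_j=2^{2^j}-2$ for $j\ge1$, with $|T_{n_j}|=2^{j-1}$. By (1), $W(n_j)\le j+\log\log(j+2)+\mathcal O(1)$.

In any representation of modulus $\mu$, choose one name for each point of each $T_{n_j}$ and truncate it to $\mu(n_j)$ bits. The resulting words form a prefix-free family. Kraft's inequality gives $\sum_j2^{j-1-\mu(n_j)}\le1$. So $\mu(n_j)>j+\log j$ for infinitely many $j$. ∎

## 3 Admissibility via Chains of Scales

Definition 3 forces the modulus itself to be a comodulus, as Lemma 18 will show. Inequality (2) can then be iterated, which suggests the following invariant.

**Definition 14.** For $\ell\in\mathcal L$, the *chain entropy* of $X$ is
$$\chi_\ell(n)=\max\Big\{\kappa(0,n_0)+\sum_{i=1}^k\kappa(\ell(n_{i-1}),n_i)\ :\ k\ge0,\ \ n_0\le\dots\le n_k\le n\Big\}.$$

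Appending $n$ to a chain shows that
$$\chi_\ell(n)\ge\chi_\ell(m)+\kappa(\ell(m),n)\qquad(m\le n).\tag{7}$$

### 3.1 Existence of Quantitatively Admissible Representations

Consider the condition
$$\chi_\ell\le\eta\circ\ell\quad\text{for some }\ell\in\mathcal L.\tag{8}$$

**Theorem 15.** Let $X$ be a space.

a) Every $\mathcal L$-admissible representation of $X$ is $\mathcal L$-standard.

b) If $X$ has such a representation, then (8) holds.

c) Suppose (8) holds and $\varepsilon>0$. Then $X$ has a representation satisfying Definition 3(ii)+(iii), with modulus at most $(1+\varepsilon)\,\eta\circ\ell'$ for some $\ell'\in\mathcal L$.

d) Suppose $X$ is connected and $\log(1+\eta)$ is bounded by a member of $\mathcal L$. Then $X$ has an $\mathcal L$-standard representation iff (8) holds.

Item (a) removes the hypothesis from Fact 4c). In particular, Fact 4a+b) hold for all $\mathcal L$-admissible representations. There is also an exact answer in terms of the entropy function alone.

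**Corollary 16.** Let $\eta:\mathbb N\to\mathbb N$ be non-decreasing and unbounded, with $\eta(0)=0$. All spaces of entropy $\eta$ have an $\mathcal L$-admissible representation iff $2\eta\le\eta\circ\ell$ for some $\ell\in\mathcal L$.

Sufficiency here can also be derived from the construction in [LZ20, §2.3]. The new part is necessity.

**Example 17.**

a) Take the comb with $\eta(n)=\lfloor\log\log(n+2)\rfloor$. No representation satisfying Definition 3(ii), even in the polynomial sense, has modulus $\mathcal O(\eta(\operatorname{poly}(n)))$.

b) Let $h_j=2^j$ in the linear case and $h_j=2^{2^j}$ in the polynomial case. Equip $\{0,1,2\}^{\mathbb N}$ with the distance $2^{1-h_j}$, where $j$ is the first index of disagreement. This space satisfies (8) but has no $\mathcal L$-admissible representation. So the factor in Theorem 15c) cannot be dropped, nor can connectedness in Theorem 15d).

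### 3.2 Deferred Proofs from Section 3

**Lemma 18.** A representation $\xi$ of minimal modulus $\mu$ satisfies Definition 3(ii) iff $\mu$ is a comodulus with some delay $\ell\in\mathcal L$. In that case Definition 3(iii) holds too, and $\mu\ge\chi_\ell$.

*Proof.* Apply Theorem 8a) with $\varepsilon=1$ to the function defined by
$$\alpha(0)=0,\qquad\alpha(n+1)=\alpha(n)+2\kappa(0,n+7)+7K .$$
The resulting representation $\xi_0$ has modulus $\mu_0(n)=\alpha(n+1)$, which is a comodulus with delay $8$.

If (ii) holds, then $\xi_0$ has a reduction to $\xi$ in which $\mu_0(\ell(n))$ input bits determine $\mu(n)$ output bits, for some $\ell\in\mathcal L$. Reduce any uniformly continuous $\xi'$ first to $\xi_0$ and then to $\xi$. This shows that $\mu$ is a comodulus with delay $\ell+8$.

Conversely, let $\mu$ be a comodulus with delay $\ell$. The reductions of Definition 5 have modulus $\nu(k)=\mu'\circ\ell(\min\{n:\mu(n)\ge k\})$. This gives (ii), whether or not $\xi'$ is surjective. The rest of (iii) follows from Lemma 6a) and $\mu\ge\eta$.

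Finally, (2) and monotonicity give $\mu(n)\ge\mu(m)+\kappa(\ell(m),n)$ for all $m\le n$. Summing along a chain, starting from $\mu(n_0)\ge\kappa(0,n_0)$, yields $\mu\ge\chi_\ell$. ∎

*Proof of Theorem 15.* Enlarging $\ell$ decreases $\chi_\ell$ and increases $\eta\circ\ell$. So (a) and (b) follow from Lemma 18. For the remaining parts, assume (8) with $\ell(n)\ge n+2$, and write $\chi=\chi_\ell$.

c) We use the block construction of [LZ20, §2.3], placing the block boundaries where $\chi$ grows least. Let $s_j=\ell^j(0)$, where the exponent denotes iteration, and let $o_j=\chi(s_{j+1})-\chi(s_{j-1})$ for $j\ge1$. Fix an integer $q\ge2/\varepsilon$. Put $j_0=0$. For $i\ge1$, choose $j_i\in\{(i-1)q+1,\dots,iq\}$ minimizing $o_j$. Let $n_i=s_{j_i}$.

The cell of stage $0$ is $X$. Given a cell $A$ of stage $i-1$, choose a maximal subset of $A$ with pairwise distances $>2^{-n_i-2}$. For each of its points $z$, make $A\cap\overline B(z,2^{-n_i-1})$ a child of $A$. Cells of stage $i$ have diameter at most $2^{-n_i}$, so a child is specified by
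$$b_i=\kappa(n_{i-1},n_i+2)$$
bits. A name lists a branch, and denotes the common point of its cells.

Every subset of $A$ of diameter at most $2^{-n_i-2}$ lies in a child. As in Step 5 above, a reduction can therefore choose the first $i$ blocks from $\mu'(n_i+2)$ input bits.

We have $b_1\le\chi(s_{j_1+1})$, and (7) gives $b_i\le\chi(s_{j_i+1})-\chi(s_{j_{i-1}-1})$ for $i\ge2$. Hence
$$\sum_{i=1}^Ib_i\le\chi(s_{j_I+1})+\sum_{i=1}^{I-1}o_{j_i}\le\chi(s_{j_I+1})+\frac1q\sum_{j=1}^{(I-1)q}o_j\le(1+\varepsilon)\,\chi(s_{j_I+1}).$$
Let $\mu(n)=b_1+\dots+b_I$, where $I$ is least with $n_I\ge n$. This is a modulus, and $n_I+2\le s_{j_I+1}\le\ell^{2q}(n)$. So $\mu$ is a comodulus with delay $\ell^{2q}$, and $\mu\le(1+\varepsilon)\,\eta\circ\ell^{2q+1}$. The same then holds for the minimal modulus, and Lemma 18 applies.

d) Necessity is (b). For sufficiency, let $\alpha(m)=\chi(\max\{k:\ell(k)\le m\})$, with $\alpha(m)=0$ for $m<\ell(0)$. Then $\alpha\circ\ell=\chi$. By (7) and Definition 14,
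$$\alpha(m)+\kappa(m,N)\le\chi(N)\qquad(m\le N).$$
Apply Theorem 8b). By the growth hypothesis and (8), both its delay and its logarithmic term are bounded by some $\ell_1\in\mathcal L$. So $\alpha$ is a comodulus with delay $\ell_1$, and $\mu\le\chi\circ\ell_1+\ell_1$.

Since $X$ is connected, the distance from a fixed point takes every value in $[0;\operatorname{diam}(X)/2]$. Choose one point at each distance that is a multiple of $2^{1-n}$ and at most $2^{-m-1}\operatorname{diam}(X)$. This shows $\kappa(m,n)\ge n-m-C$ for a constant $C\in\mathbb N$. By (7),
$$\chi(\ell(k)+j+C)\ge\chi(k)+j\qquad(k,j\in\mathbb N).$$
Thus $\mu\le\chi\circ\ell_2$, where $\ell_2=\ell\circ\ell_1+\ell_1+C$. It follows that $\mu\le\eta\circ\ell\circ\ell_2$, which is Definition 3(i). It also follows that $\mu\le\alpha\circ\ell\circ\ell_2$, so $\mu$ is a comodulus with delay in $\mathcal L$. Apply Lemma 18. ∎

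*Proof of Corollary 16.* Suppose $2\eta\le\eta\circ\ell$. Theorem 7 with $a=\varepsilon=1$ gives comodulus $\eta$ with delay $7$, and modulus $3\eta(n+8)+7K$. For large $C$, this modulus is at most $4\eta(n+C)\le\eta(\ell^2(n+C))$. So it is a comodulus with delay in $\mathcal L$, and Lemma 18 applies.

Conversely, suppose the comb $X_\eta$ has an $\mathcal L$-admissible representation, and take $\ell$ as in (8). By (3) and (7),
$$\eta(\ell(n))\ge\eta(m)+\eta(n)\qquad\text{whenever $n$ is a jump and }\ell(m)<n .$$
First fix $m$ with $\eta(m)\ge1$. The inequality shows that every sufficiently large jump $n$ is followed by another one in $(n;\ell(n)]$. Applied to the last jump up to $k$, this shows that $(k;\ell(k)]$ contains a jump for every large $k$.

Now let $m$ be large, and take a jump $n\in(\ell(m);\ell^2(m)]$. The inequality gives $\eta(\ell^3(m))\ge2\eta(m)$. Adding a constant to $\ell^3$ covers the remaining $m$. ∎

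*Proof of Example 17.* a) For each polynomial $\ell$ there is a $C$ such that the jumps $n_j=2^{2^j}-2$ satisfy $\ell(n_j)<n_{j+C}$. The chain through every $C$-th jump gives $\chi_\ell(n_j)=\Omega(j^2)$ by (3). On the other hand, $\eta(\operatorname{poly}(n_j))\le j+\mathcal O(1)$. Apply Lemma 18.

b) Let $N(n)=|\{j:h_j\le n\}|$. Then
$$\eta(n)=\lceil N(n)\log3\rceil,\qquad\kappa(m,n)=\lceil(N(n)-N(m))\log3\rceil\quad(m\le n).$$
Take $\ell(n)=2n+2$ in the linear case and $\ell(n)=n^2+2$ in the polynomial case. Then $N(\ell(m))\ge N(m)+1$, so $\kappa(\ell(m),n)\le(N(n)-N(m))\log3$ for $m\le n$. Hence the integer $\chi_\ell(n)$ is less than $N(n)\log3+1$. This gives $\chi_\ell\le\eta$, and so (8).

Suppose that an $\mathcal L$-admissible representation exists, with minimal modulus $\mu$. Put $\mu_j=\mu(h_j-1)$, so that $\mu_j=j\log3+\mathcal O(1)$. Reduce to it the injective representation that uses two bits per ternary digit. By Lemma 18, we can do so in such a way that the first $j+C$ digits determine the first $\mu_j$ output bits, for a constant $C$.

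Let $k_j$ be the largest number of ternary words of length $j+C$ that produce the same $\mu_j$ bits. Such words share their first $j$ digits, so $1\le k_j\le3^C$. The pigeonhole principle gives $k_{j+1}\ge3k_j2^{\mu_j-\mu_{j+1}}$. Therefore the sequence
$$x_j=k_j\,2^{\mu_j}\,3^{-j}$$
is non-decreasing and bounded. Its successive ratios belong to a finite set, so it is eventually constant. But then arbitrarily high powers of $3$ divide the bounded positive integers $k_j$, a contradiction. ∎

## 4 Concluding Comments

Inequality (2) and Theorem 8 answer Question 2 up to a factor $1+\varepsilon$ and constant shifts. The resulting *Main Theorem* holds for all infinite compact metric spaces, and Theorem 11 shows that its leading constant is optimal.

Two gaps remain. The best shift in Theorem 8a) has been located only between $\frac12\log(1/\varepsilon)$ and $\log(1/\varepsilon)$, up to additive constants. And we have no criterion for Definition 3 that is exact on every space: Example 17b) shows that such a criterion must detect an arithmetic obstruction that (8) misses.

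Like Fact 4, our results concern moduli and not running times.

**Question 19.** For which effectively presented spaces can the representations of Theorem 8 be encoded and decoded in time polynomial in their modulus?
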